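# Rigorous bounds for the diffusion of finite-size particles in channels with random walls

Claude

*Autonomous unpublished manuscript*

## Abstract

Diffusion through irregular channels is usually estimated from the Fick-Jacobs equation with a position-dependent diffusion coefficient. Bauer, Godec and Metzler found numerically that the coefficient of Dagdug and Pineda describes finite-size particles in random, sticky channels to about ten per cent. We replace this observation by inequalities that hold for each channel. For symmetric channels we prove that the Kalinay-Percus formula is a lower bound on the effective diffusivity, and that no other function of the wall slope gives a better one. For asymmetric channels the Dagdug-Pineda formula can fail by any factor in either direction. In its place we prove a bound in terms of inscribed discs, which is exact for wedges and covers finite particle size and sticky walls. For wide random channels we determine the exact limiting ratio of the true diffusivity to the Dagdug-Pineda value.

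## I. Introduction

A virus entering a hydrogel has to pass openings hardly larger than itself, and it may be held up whenever it touches the mesh. Bauer, Godec and Metzler [1] modelled this situation by a disc moving in a periodic channel with random, sticky walls. The quantity that decides how fast such a particle penetrates the gel is its long-time diffusion coefficient $D_{\rm eff}$.

The standard estimate reduces the motion to one dimension [2]. For a channel $\Omega$ with period $L$, walls $h_-<h_+$, width $w=h_+-h_-$ and area $|\Omega|$ per period, the Lifson-Jackson formula [3] gives

$$
D_{\rm eff}\approx \frac{L^2}{|\Omega|}\left[\int_0^L\frac{dx}{D(x)\,w(x)}\right]^{-1}. \tag{1}
$$

With the wall slopes $p_\pm=h_\pm'$ and the free diffusivity $D_0$, the local coefficient of Dagdug and Pineda [4] reads

$$
\frac{D_0}{D_{DP}(x)}=\Phi(p_-,p_+)=\frac{p_+-p_-}{\arctan p_+-\arctan p_-}. \tag{2}
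$$

For symmetric channels it reduces to the result of Kalinay and Percus [5],

$$
\frac{D_0}{D_{KP}(x)}=f(w'/2),\qquad f(p)=\frac{p}{\arctan p}. \tag{3}
$$

The central finding of Ref. [1] is a linear relation between the simulated diffusivity and the value given by Eqs. (1) and (2), with fitted slopes $0.853$ and $0.903$.

Equations (2) and (3) resum a gradient expansion in which the wall curvature is discarded, and they come with no control of the error. Later work checked the expansion for slowly varying channels [6,7], analysed wide channels and narrow necks [8], and treated curved centre-lines [9] and adsorbing walls [10].

To our knowledge the best rigorous statements of the local form (1) are much older. The choice $D=D_0$ gives an upper bound. With $y_0=(h_++h_-)/2$, the choice

$$
\frac{D_0}{D(x)}=1+y_0'^2+\frac{w'^2}{12} \tag{4}
$$

gives a lower bound. This is Warschawski's inequality for strips [11], and it coincides with the coefficients of Zwanzig [2] and Bradley [12]. Its analogue for tubes is due to Rayleigh [13]. For steep wedges, Eq. (4) loses an arbitrarily large factor. Estimates of extremal distance along the medial axis of a domain were obtained by Feiszli [14].

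Here we show that Eq. (3) is itself a lower bound, for walls of any steepness, and that it is the optimal one. For slowly varying walls, the sign of the difference is already visible in the fourth-order term given in Ref. [7]. The same argument turns the tube formula of Reguera and Rubí [15] into a bound. For asymmetric walls we prove a new inequality that retains exactness for wedges, and we carry it over to the sticky random walk of Ref. [1].

The paper is organised as follows. Section II defines the model and Sec. III reduces it to a conductance problem. Section IV contains the bounds. In Sec. V we compare with the formula of Dagdug and Pineda, and we conclude in Sec. VI.

## II. Model details

The walls $h_-<h_+$ are $L$-periodic Lipschitz functions. Areas and integrals refer to one period. The centre of a disc of radius $a$ is confined to the set $\Omega_a$ of points of $\Omega$ at distance more than $a$ from both walls. Its upper boundary is

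$$
h_+^a(x)=\min_{|\xi|\le a}\left[h_+(x+\xi)-\sqrt{a^2-\xi^2}\right], \tag{5}
$$

and its lower boundary is analogous. We write $w_a$ for the vertical width of $\Omega_a$. For finite-size particles, Eqs. (1) and (2) are applied to these effective walls.

We consider two dynamics. The first is Brownian motion with reflecting walls. The second is the sticky walk of Ref. [1]. In each time step the particle attempts a move of length $\ell<2a$ in a uniformly random direction $e$. If the target is not in $\Omega_a$, it stays where it is. For this walk $D_0=\ell^2/4$. The initial position is uniform in one period, and we set $D_{\rm rel}=D_{\rm eff}/D_0$.

In the random ensemble of Ref. [1], each wall is a polygon made of $L$ segments of unit horizontal length. Of these, $M_1/2$ have slope $+1$, $M_1/2$ have slope $-1$, and the rest are flat. The gap at $x=0$ is $g$. We take all arrangements with non-touching walls to be equally likely.

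## III. Evaluation procedure

The conductance of a periodic region $G$ is

$$
C(G)=\inf_u\int_G|\nabla u|^2,\qquad u(x+L,y)=u(x,y)+1. \tag{6}
$$

For reflected Brownian motion, $D_{\rm rel}=L^2C(G)/|G|$ [16]. The same formula holds in three dimensions. The minimiser of Eq. (6) is harmonic, and hence smooth inside $G$.

We use four elementary properties.

1. $C$ increases with $G$.
2. Trial functions of $x$ alone give $1/C\ge\int dx/w$.
3. If a period contains disjoint rectangles or annular sectors, each reaching from wall to wall, then $1/C$ is at least the sum of their resistances. To see this, take $u$ constant between them. A rectangle has resistance length/width. A sector of angle $\theta$ between radii $\rho_1<\rho_2$ has resistance $\theta^{-1}\ln(\rho_2/\rho_1)$.
4. Along any periodic curve $\Gamma$ running through the channel, $u$ rises by one per period. Hence, for any weight $V>0$,

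$$
1\le\int_\Gamma|\nabla u|^2\,V\,|dz|\;\int_\Gamma\frac{|dz|}{V}. \tag{7}
$$

Lower bounds follow by sweeping the channel with curves and integrating Eq. (7). This is the classical length-area method [17]. The task is to find curves that lose nothing in a wedge.

The sticky walk is reversible with respect to the uniform distribution. The variational formula for reversible chains [18] gives $D_{\rm rel}=L^2C_\ell/|\Omega_a|$, where

$$
C_\ell=\inf_u\frac{2}{\ell^2}\int_{\Omega_a}dz\,\Big\langle \mathbf 1_{\{z+\ell e\in\Omega_a\}}\,[u(z+\ell e)-u(z)]^2\Big\rangle_e . \tag{8}
$$

Here $u$ is locally square integrable and has the same periodicity as in Eq. (6). The next lemma shows that stickiness acts at most like a change of the particle radius.

**Lemma 1.** *With $a'=\sqrt{a^2-\ell^2/4}$,*

$$
C(\Omega_{a+\ell/2})\le C_\ell\le C(\Omega_{a'}).
$$

*Proof.* Let $u$ be a trial function in Eq. (8). For $z\in\Omega_{a+\ell/2}$, let $\bar u(z)$ be the mean of $u$ over the disc of radius $\ell/2$ about $z$. The divergence theorem gives, almost everywhere,

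$$
\nabla\bar u(z)=\frac2\ell\Big\langle\big[u(z+\tfrac\ell2e)-u(z-\tfrac\ell2e)\big]\,e\Big\rangle_e .
$$

Since $\langle(e\cdot n)^2\rangle_e=1/2$ for every unit vector $n$, the Cauchy-Schwarz inequality yields

$$
|\nabla\bar u(z)|^2\le\frac{2}{\ell^2}\Big\langle\big[u(z+\tfrac\ell2e)-u(z-\tfrac\ell2e)\big]^2\Big\rangle_e .
$$

Every pair of points on the right is an accepted step. Integration over $z$ gives the first inequality.

For the second, let $z_t=z_0+t\ell e$, $0\le t\le1$, trace an accepted step. Every wall point $P$ satisfies

$$
|P-z_t|^2=(1-t)|P-z_0|^2+t|P-z_1|^2-t(1-t)\ell^2>a'^2 .
$$

The whole step therefore lies in $\Omega_{a'}$. Insert the minimiser for $\Omega_{a'}$ into Eq. (8) and use

$$
[u(z_1)-u(z_0)]^2\le\ell^2\int_0^1[e\cdot\nabla u(z_t)]^2dt .
$$

Integrating over $z_0$ and averaging over $e$ gives the claim. ∎

## IV. Results

### A. Channels with a straight axis

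**Theorem 1.** *Let $h>0$ be Lipschitz and $L$-periodic.*

*(a) The channel $G=\{0<y<h(x)\}$ satisfies*

$$
\frac1{C(G)}\le\int_0^L\frac{h'}{h\,\arctan h'}\,dx=\int_0^L\frac{f(h')}{h}\,dx. \tag{9}
$$

*(b) If an even function $\varphi$ can replace $f$ in Eq. (9) for all $h$, then $\varphi\ge f$.*

*(c) The three-dimensional tube of radius $h(x)$ satisfies*

$$
\frac1C\le\int_0^L\frac{\sqrt{1+h'^2}}{\pi h^2}\,dx. \tag{10}
$$

The symmetric channel $|y|<h$ has conductance $2C(G)$. Thus (a) says that Eq. (1) with $D_{KP}$ never exceeds the true diffusivity. It says the same of $D_{DP}$ when one wall is flat. By (b), Eq. (9) is the sharp form of Warschawski's inequality for these channels. Part (c) shows that the Reguera-Rubí coefficient $D_0/\sqrt{1+h'^2}$ gives a lower bound. It improves on Rayleigh's factor $1+h'^2/2$.

The proof moves the wall towards the axis so that a straight piece turns about its intersection with the axis, its angle decaying as $e^{-t}$. A small viscosity keeps the wall smooth, as in the theory of conservation laws. Geometric flows have been used to estimate capacities in other settings, for instance in Ref. [19].

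*Proof of (a).* Let $u$ be the minimiser for $G$ and put $q=|\nabla u|^2$. Mollify the wall and multiply it by a factor slightly below one. This gives a smooth profile $h_0$ strictly inside $G$, and changes the right side of Eq. (9) by arbitrarily little. It suffices to prove Eq. (9) with $h_0$ on the right.

From now on $h(x,t)$ denotes the periodic solution of

$$
h_t=-hH(p)+\varepsilon p_x,\qquad p=h_x,\qquad H(p)=\frac{1+p^2}{f(p)}, \tag{11}
$$

with $h(\cdot,0)=h_0$. The function $H$ is smooth and positive, and $H(0)=1$. Both $p$ and $h_t$ solve the linear equation

$$
v_t=-Hv-hH'v_x+\varepsilon v_{xx}.
$$

For small $\varepsilon$ we have $h_t<0$ initially. The maximum principle then gives

$$
h_t<0,\qquad |p|\le\max|h_0'|,\qquad h\ge e^{-t}\min h_0 .
$$

These bounds ensure that a smooth solution exists for all times. Fix $T$. For $t\le T$, the graph of $h$ stays in a compact part of a period of $G$, independently of $\varepsilon$.

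If $k(x,h,p)$ is smooth and periodic in $x$, then

$$
\int_0^L k(x,h,p)\,p_x\,dx=O(1) \tag{12}
$$

uniformly in $\varepsilon$ and $t\le T$. Indeed, with $\partial_pK=k$, the integrand equals $dK/dx-\partial_xK-p\,\partial_hK$. If $k$ depends on $p$ only, the integral vanishes.

Now let $F(t)=\int f(p)\,dx/h$. Integration by parts gives

$$
\frac{dF}{dt}=\int\left[\frac{f-pf'}{h^2}+\frac{f''p_x}{h}\right](hH-\varepsilon p_x)\,dx. \tag{13}
$$

With $\theta=\arctan p$, direct differentiation shows that

$$
f-pf'=\frac{f^2}{1+p^2}=\left(\frac{\sin\theta}{\theta}\right)^2 .
$$

This has two consequences. First, $(f-pf')H=f$. Second, $f''\ge0$, because the expression has derivative $-pf''$ and decreases with $|p|$.

Multiplying out Eq. (13) gives four terms:

- $\int(f-pf')H\,dx/h$ equals $F$.
- $\int f''H\,p_x\,dx$ vanishes.
- $-\varepsilon\int(f-pf')\,p_x\,dx/h^2$ is $O(\varepsilon)$ by Eq. (12).
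- $-\varepsilon\int f''p_x^2\,dx/h$ is not positive.

Hence $dF/dt\le F+O(\varepsilon)$, and

$$
F(t)\le e^tF(0)+O(\varepsilon). \tag{14}
$$

Apply Eq. (7) to the graph of $h(\cdot,t)$ with $V=hH/\sqrt{1+p^2}$. Its second factor is $\int(1+p^2)\,dx/(hH)=F(t)$. Therefore $\int q\,hH\,dx\ge1/F(t)$. The graphs sweep out part of $G$, so by Eq. (12)

$$
C(G)\ge\int_0^Tdt\int q\,(hH-\varepsilon p_x)\,dx\ge\int_0^T\frac{dt}{F(t)}-O(\varepsilon).
$$

Insert Eq. (14), let $\varepsilon\to0$, and then let $T\to\infty$. This gives $C(G)\ge1/F(0)$. ∎

*Proof of (b).* Constant $h$ gives $\varphi(0)\ge1$. For $p>0$, take a sawtooth with slopes $\pm p$ between the heights $h_1<h_2$. Then

$$
\int\frac{\varphi(h')}{h}\,dx=\frac{2\varphi(p)}{p}\ln\frac{h_2}{h_1}.
$$

Each flank contains a sector of angle $\theta=\arctan p$ between the radii $h_1/\sin\theta$ and $h_2/\tan\theta$. Hence

$$
\frac1{C(G)}\ge\frac2\theta\ln\frac{h_2\cos\theta}{h_1}. \tag{15}
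$$

Letting $h_1\to0$ gives $\varphi(p)\ge p/\theta$. ∎

*Proof of (c).* Repeat the proof of (a) with $H=\sqrt{1+p^2}$ and $F=\int H\,dx/h^2$. The a priori bounds are unchanged. In place of Eq. (13) we find

$$
\frac{dF}{dt}=\int\left[\frac2{Hh^3}+\frac{p_x}{H^3h^2}\right](hH-\varepsilon p_x)\,dx\le\int\frac{2+p\theta}{h^2}\,dx+O(\varepsilon),
$$

where we used $\int\theta_x\,dx/h=\int p\theta\,dx/h^2$.

Now $2+p\theta\le2H$. Both sides agree at $p=0$, and for $p>0$ their derivatives are $\theta+\sin\theta\cos\theta$ and $2\sin\theta$. These again agree at $\theta=0$, and their $\theta$-derivatives satisfy $2\cos^2\theta\le2\cos\theta$. Thus $F(t)\le e^{2t}F(0)+O(\varepsilon)$.

In each half-plane through the axis, Eq. (7) with $V=h^2$ gives $\int q\,h^2H\,dx\ge1/F$. The swept volume element is $h\,|h_t|\,dx\,dt$ times the azimuthal angle. Therefore

$$
C\ge2\pi\int_0^T\frac{dt}{F(t)}-O(\varepsilon).
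$$

The same limits as before give $C\ge\pi/F(0)$. ∎

### B. Channels with arbitrary walls

Without a straight axis, the vertical width is no longer a natural variable. We describe the channel by inscribed discs instead.

Let $\gamma(s)$ be a periodic Lipschitz graph, parametrised by arc length, with length $S$ per period. Let $r(s)>0$ be an $S$-periodic Lipschitz function. We call $(\gamma,r)$ *admissible* in $G$ if

- the open disc of radius $r(s)$ about $\gamma(s)$ lies in $G$ for every $s$;
- $|r'|\le1$;
- $r(s)^2-s^2$ is concave.

Every channel of the random ensemble has a canonical admissible pair.

**Lemma 2.** *For polygonal walls, let $\gamma$ be the set of points equidistant from both walls, and let $r$ be this distance. Then $(\gamma,r-b)$ is admissible in $\Omega_b$ for every $0\le b<\min r$.*

*Proof.* Let $m$ bound the wall slopes. A displacement $v$ with $v_y>m|v_x|$ strictly decreases the distance to the upper wall and increases the distance to the lower one. Hence $\gamma$ is a Lipschitz graph. It consists of finitely many straight and parabolic arcs per period. The first two conditions are immediate.

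At a point where $\gamma$ and $r$ are smooth, let $P_\pm$ be nearest points on the two walls. The functions $|\gamma(s)-P_\pm|^2$ touch $r^2$ from above there, so

$$
rr'=(\gamma-P_\pm)\cdot\gamma',\qquad (r^2)''\le2+2(\gamma-P_\pm)\cdot\gamma''.
$$

The vectors $\gamma-P_\pm$ are distinct, and have equal lengths and equal tangential components. Their normal components are therefore opposite. Averaging the two inequalities gives $(r^2)''\le2$, that is, $rr''\le1-r'^2$. This inequality persists when the factor $r$ is replaced by $r-b$.

At a break point, use the labels "in" and "out" for the one-sided derivatives. Since $r(s)\le|\gamma(s)-P|$ for every wall point $P$, two open arcs of the inscribed circle are free of wall points. One is centred on the direction $\gamma'_{\rm out}$ and has angle $\pi+2\arcsin r'_{\rm out}$. The other is centred on $-\gamma'_{\rm in}$ and has angle $\pi-2\arcsin r'_{\rm in}$.

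The end points of these arcs are the one-sided limits of $P_\pm$, so they lie on the walls. The arcs have different midpoints, because $\gamma$ is a Lipschitz graph. They are therefore disjoint, and their angles sum to at most $2\pi$. This gives $r'_{\rm out}\le r'_{\rm in}$, which completes the proof of concavity. ∎

**Theorem 2.** *If $(\gamma,r)$ is admissible in $G$, then*

$$
C(G)\ge K[r]:=2\int_0^1\frac{d\lambda}{M(\lambda)},\qquad M(\lambda)=\int_0^S\frac{\sqrt{1-\lambda^2r'^2}}{r}\,ds. \tag{16}
$$

*In particular,*

$$
\frac1{C(G)}\le\frac14\int_0^S\left(\sqrt{1-r'^2}+\frac{\arcsin r'}{r'}\right)\frac{ds}{r}. \tag{17}
$$

No assumption is made on the curvature of $\gamma$, and the curvature does not appear in the bound. The bends are handled by the following result of Bezdek and Connelly [20, Theorem 3].

*Suppose that finitely many discs of fixed radii have distinct, smoothly moving centres, and that no distance between two centres decreases. Then the total angle of the circular arcs forming the boundary of their union does not decrease.*

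Here the angle of an arc is its length divided by its radius.

*Proof of Theorem 2.* Put $\delta=S/n$, $s_i=i\delta$ and $r_i=r(s_i)$. Fix $0<\lambda_0<1$ and take $n$ so large that $\delta<2\lambda_0\min r$. For $\lambda_0\le\lambda<1$, let $U_\lambda$ be the union of the discs of radius $\lambda r_i$ about $\gamma(s_i)$. Consecutive discs overlap. Let $W(\lambda)$ be the total angle of the arcs of $\partial U_\lambda$ per period.

*Step 1: straightening.* Write $\gamma'=e^{i\vartheta(s)}$ with $|\vartheta|<\pi/2$. For $0\le t\le1$, define $\gamma_t$ by $\gamma_t'=e^{i(1-t)\vartheta}$. Then

$$
|\gamma_t(s_j)-\gamma_t(s_i)|^2=\int_{s_i}^{s_j}\!\!\int_{s_i}^{s_j}\cos\big[(1-t)(\vartheta(s)-\vartheta(s'))\big]\,ds\,ds' .
$$

This is positive and non-decreasing in $t$, since $|\vartheta(s)-\vartheta(s')|<\pi$. Apply the theorem of Bezdek and Connelly to the discs of $k$ periods. The two ends contribute a bounded amount, so we may divide by $k$ and let $k\to\infty$. It follows that $W(\lambda)$ is at most its value for the straight chain with centres $(s_i,0)$.

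*Step 2: the straight chain.* Its union is the set

$$
x^2+y^2<\max_i\left[2s_ix+\lambda^2r_i^2-s_i^2\right].
$$

The function $\lambda^2r^2-s^2=\lambda^2(r^2-s^2)-(1-\lambda^2)s^2$ is strictly concave. Hence every one of these linear functions attains the maximum on an interval, in the order of $i$.

Consecutive circles cross, because $\lambda|r_{i+1}-r_i|<\delta<\lambda(r_i+r_{i+1})$. By the law of cosines, their crossing angle $\phi_i$ satisfies

$$
4\sin^2\frac{\phi_i}2=\frac{\delta^2-\lambda^2(r_{i+1}-r_i)^2}{\lambda^2r_ir_{i+1}} .
$$

The upper boundary thus consists of one arc from each circle, joined at corners of angle $\phi_i$. Its net turning over a period is zero, so the arc angles sum to $\sum_{i=1}^n\phi_i$. The same holds for the lower boundary. Together with Step 1 and bounded convergence, this gives

$$
\lambda W(\lambda)\le2\lambda\sum_{i=1}^n\phi_i\longrightarrow2M(\lambda)\qquad(n\to\infty). \tag{18}
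$$

*Step 3: sweeping.* As $\lambda$ grows, the arc of $\partial U_\lambda$ on circle $i$ advances with normal speed $V=r_i$. Thus $\int_{\partial U_\lambda}|dz|/V=\lambda W(\lambda)$.

Let $u$ be the minimiser for $G$. The set $\partial U_\lambda$ contains two curves running through the channel, one above and one below the discs. Hence $\int_{\partial U_\lambda}|\nabla u|\,|dz|\ge2$. The coarea formula and the Cauchy-Schwarz inequality give

$$
C(G)\ge\int_{\lambda_0}^1d\lambda\int_{\partial U_\lambda}|\nabla u|^2V\,|dz|\ge\int_{\lambda_0}^1\frac{4\,d\lambda}{\lambda W(\lambda)} .
$$

Use Eq. (18) and Fatou's lemma, and then let $\lambda_0\to0$. This proves Eq. (16). Equation (17) follows from $\int_0^1d\lambda/M\ge1/\int_0^1M\,d\lambda$. ∎

Equation (16) is exact for wedges. If $|r'|=\sin\alpha$ is constant, the $\lambda$-integral gives

$$
\frac1{K}=\frac{\sin\alpha}{2\alpha}\int\frac{ds}r .
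$$

With $r=\rho\sin\alpha$ and $ds=d\rho$, this is the resistance $(2\alpha)^{-1}\ln(\rho_2/\rho_1)$ of a wedge of opening $2\alpha$, whatever its orientation.

For a periodic example, take the symmetric channel $|y|<h$ with the sawtooth used for Eq. (15). There $|r'|=\sin\theta$, except within a distance of order $h_1$ from the neck. Hence

$$
\frac1K=\frac1\theta\ln\frac{h_2}{h_1}+O(1),
$$

and Eq. (15) shows that $K/C\to1$ as $h_1\to0$. In the same limit the classical bound (4) is too small by the factor $(1+p^2/3)/f(p)$, which diverges with the slope.

### C. Channel ensembles

Lemma 2 shows that a single centre-line serves all particle radii. Combining it with Lemma 1 and Theorem 2 gives a result for the full model of Ref. [1].

**Corollary.** *For the sticky walk between any two polygonal walls,*

$$
\frac{L^2}{|\Omega_a|}\,K\!\left[r-a-\frac\ell2\right]\le D_{\rm rel}\le\frac{L^2}{|\Omega_a|}\left[\int_0^L\frac{dx}{w_{a'}}\right]^{-1}. \tag{19}
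$$

*Here $r$ is the distance from the equidistant line to the walls. The left side is read as zero if $\min r\le a+\ell/2$, and the right side as zero if $w_{a'}$ vanishes somewhere.*

Both sides are explicit integrals over the geometry. They hold for every configuration, so they can be averaged over any ensemble, for all values of $g$, $M_1$ and $L$. By Theorem 2, the lower bound may also be evaluated with any other pair that is admissible in $\Omega_{a+\ell/2}$.

## V. Comparison with the formula of Dagdug and Pineda

We write $D_{{\rm rel},DP}$ for the value of $D_{\rm eff}/D_0$ given by Eqs. (1) and (2).

**Steep asymmetric walls.** Theorem 1 does not extend to Eq. (2). Consider reflected point particles. Let $Z(x)$ be the distance from $x$ to the nearest multiple of $L$, and put $Z_n(x)=Z(nx)/n$.

First take $h_\pm=\pm w/2+mZ_n$, for which $\Phi=1+m^2$. The channel lies between two flat channels whose widths tend to $w$. Hence $C\to w/L$ and

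$$
D_{\rm rel}/D_{{\rm rel},DP}\to1+m^2\qquad(n\to\infty).
$$

Next take $h_\pm=mZ\pm(w/2+mZ_n)$. At almost every $x$, one slope is zero and the other is $\pm2m$, so $\Phi=f(2m)$. The channel lies inside a zigzag of slopes $\pm m$ and vertical width $w_n=w+mL/n$. Inscribing a rectangle in each of its two legs gives

$$
\frac1C\ge\frac{(1+m^2)L}{w_n}-2m .
$$

Letting $n\to\infty$ and then $w/L\to0$, we obtain

$$
\limsup\frac{D_{\rm rel}}{D_{{\rm rel},DP}}\le\frac{2m}{(1+m^2)\arctan 2m}.
$$

The right side is already below one at $m=1$, and it tends to zero as $m\to\infty$. The Dagdug-Pineda formula can therefore be wrong by any factor in either direction.

**Flat sticky walls.** In a flat channel the horizontal steps are symmetric given the vertical motion, so they are uncorrelated. For $w_a\ge\ell$, a step at angle $\phi$ to the axis is rejected with probability $\ell|\sin\phi|/w_a$. Thus

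$$
D_{\rm rel}=2\left\langle\cos^2\phi\left(1-\frac{\ell|\sin\phi|}{w_a}\right)\right\rangle_\phi=1-\frac{4\ell}{3\pi w_a}. \tag{20}
$$

The parameters of Ref. [1] are $a=1$ and $\ell=0.6$. Equation (20) then gives $0.873$ for $g=4$ and $0.936$ for $g=6$. The linear fits reported there give $0.871$ and $0.935$ at $D_{{\rm rel},DP}=1$. At this end of the fits, the deficit is accounted for by the rejected steps.

**Wide random channels.** Let $\bar\Phi(\mu,a)$ be the mean of $\Phi(p_-,p_+)$ along the effective walls (5), when the bare slopes are independent and equal $1,0,-1$ with probabilities $\mu/2,\,1-\mu,\,\mu/2$.

We have $\Phi\ge1$, with equality only if both slopes vanish. Long runs of rising segments have positive probability, so $\bar\Phi>1$ for $\mu>0$. For small particles, the effective slopes equal the bare ones outside a fraction $O(a)$ of the channel. Using $\Phi(0,1)=\Phi(-1,1)=4/\pi$ and $\Phi(1,1)=2$, we find

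$$
\bar\Phi=(1-\mu)^2+\mu^2+\frac2\pi\,\mu(4-3\mu)+O(a). \tag{21}
$$

**Theorem 3.** *Consider the sticky walk in the random ensemble, with $a$ and $\ell$ fixed. Let $L\to\infty$ with $M_1/L\to\mu\in(0,1]$ and $g/\sqrt L\to g_0\in(0,\infty)$. Then, in distribution,*

$$
(D_{\rm rel},\,D_{{\rm rel},DP})\to\left(X,\ \frac X{\bar\Phi}\right),\qquad \frac1X=\int_0^1\omega\,dt\int_0^1\frac{dt}\omega .
$$

*Here $\omega=g_0+\sqrt{2\mu}\,B$, with $B$ a standard Brownian bridge, conditioned on $\omega>0$. In particular, the ratio of the ensemble means $\langle D_{\rm rel}\rangle/\langle D_{{\rm rel},DP}\rangle$ tends to $\bar\Phi>1$.*

*Proof.* Place the lower wall at height zero at $x=0$. Before conditioning, the invariance principle for exchangeable increments [21] shows that the rescaled walls $h_\pm(Lt)/\sqrt L$ converge to independent Brownian bridges $\eta_\pm$ with variance parameter $\mu$. Their difference is $\omega$.

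The event $\min\omega>0$ has positive probability, and $\min\omega=0$ has probability zero. The convergence therefore survives the conditioning on non-touching walls. By Skorokhod's representation, we may assume that it is uniform almost surely.

The effective walls for the radii $a'$, $a$ and $a+\ell/2$ differ from the bare walls by $O(1)$, so they have the same limits. Hence the upper bound in Eq. (19) tends to $X$.

For the lower bound, choose smooth periodic functions $\eta$ and $\sigma>0$ with

$$
\eta_-<\eta-\sigma<\eta+\sigma<\eta_+,
$$

and with $2\sigma$ uniformly close to $\omega$. Take the graph $y=\sqrt L\,\eta(x/L)$ with the radius $r=\sqrt L\,\sigma(x/L)$. The discs have horizontal extent $o(L)$, while $r'=O(L^{-1/2})$ and $rr''=O(L^{-1})$. For large $L$ this pair is therefore admissible in $\Omega_{a+\ell/2}$.

Since $M(\lambda)\le\int ds/r$, Lemma 1 and Theorem 2 give

$$
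\liminf D_{\rm rel}\ge\left[\int_0^1\omega\,dt\int_0^1\frac{dt}{2\sigma}\right]^{-1}.
$$

Letting $2\sigma\to\omega$ proves $D_{\rm rel}\to X$.

It remains to treat $\int\Phi\,dx/w_a$. By Eq. (5), the value of $\Phi$ at $x$ depends only on the segments within distance $a$ of $x$, and $1\le\Phi\le2$. Before conditioning, any fixed number of segments is asymptotically independent, with the slope distribution that defines $\bar\Phi$.

By Chebyshev's inequality, the average of $\Phi$ over any interval of length proportional to $L$ tends to $\bar\Phi$ in probability. Conditioning on an event whose probability is bounded below preserves this. Since $w_a(Lt)/\sqrt L$ converges uniformly to a continuous positive function, it follows that $D_{{\rm rel},DP}\to X/\bar\Phi$. Both diffusivities lie in $[0,1]$, so their means converge as well. ∎

The linear relation of Ref. [1] thus becomes an exact proportionality in wide channels, but with a slope above one. For small particles and maximal ruggedness, Eq. (21) gives $1+2/\pi\approx1.64$. Equation (2) charges a full penalty for every small wrinkle of the wall, even when the wrinkle is far smaller than the channel. Large inscribed discs ignore such wrinkles, which is why our two bounds meet in this limit.

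## VI. Conclusion and outlook

The Kalinay-Percus formula is a rigorous lower bound on the effective diffusivity of every symmetric channel, and it is optimal among formulas based on the wall slope. The Reguera-Rubí formula is a lower bound for every axisymmetric tube. The Dagdug-Pineda formula is not a bound for general asymmetric walls. There, Eq. (16) provides one that is exact for wedges, and Eq. (19) extends it to finite-size particles with sticky walls. For the random ensemble we found that the ten per cent agreement seen in narrow channels does not persist in wide ones, and we computed the limiting ratio.

Our results concern the long-time regime only, and do not describe the transient subdiffusion reported in Ref. [1]. One question of sharpness also remains. By analogy with Theorem 1, we expect every admissible pair to satisfy

$$
\frac1C\le\frac12\int_0^S\frac{r'}{\arcsin r'}\,\frac{ds}r .
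$$

We have not proved this when $|r'|$ varies along the channel. The possible gain is small: the integrand of Eq. (17) exceeds the conjectured one by less than one per cent for $|r'|\le1/\sqrt2$, and never by more than a factor $\pi^2/8$.
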